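# Isotropy and shortest path dimension of mixed and randomised labyrinth fractals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restoration of isotropy and the shortest path dimension of randomised mixed labyrinth fractals have so far been studied by simulation, for pairs of patterns of equal width. In this paper both are treated rigorously for arbitrary patterns. Isotropy is shown to be restored along every sequence of totally blocked patterns whose widths satisfy $\sum 1/m_k=\infty$, and this condition is sharp. For randomised fractals, including those built from half-blocked patterns, the cases in which isotropy fails are classified, and the Hausdorff and box counting dimensions of all arcs are determined. The combined path matrix strictly overestimates the dimension whenever the dimension varies with the selection probability, and its error can be arbitrarily close to 1. Convergent two-sided bounds are given in its place. A criterion for the numerically observed maxima is derived, the largest possible effect of mixing is found asymptotically in the width, and mixtures with an interior minimum are constructed.

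## 1 Introduction

*Labyrinth fractals* are dendrites in the unit square, introduced by Cristea and Steinsky [1, 2]. For a single totally blocked pattern, the dimension of the arcs is given by the spectral radius of the pattern's path matrix. Less is known for *mixed* labyrinth fractals [3], where the pattern changes with the level. Cristea and Leobacher [4] proved that all arcs have infinite length if the patterns are totally blocked and their widths satisfy $\sum1/m_k=\infty$. Cristea and Vukičević [5] computed arc dimensions for special symmetric families.

Prehl, Cristea and Dick [6] recently proposed choosing the pattern of each level at random. Their simulations, for pairs of patterns of equal width, gave three findings. The scaling factors of the six paths between exits become equal. The shortest path dimension, as a function of the selection probability, is constant, is monotonic, or has a maximum. The mean of the path matrices reproduces this dimension within the statistical errors. They left open a justification of the last finding, an explanation of the maxima, and the cases of unequal widths and half-blocked patterns. The first finding parallels the restoration of isotropy for resistances on the Sierpiński gasket [7] and carpet [8].

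Part of this picture is accessible to general theory. Random products of nonnegative matrices contract directions once some product is positive [9]. Dimensions of random graph directed sets are governed by Lyapunov exponents under connectivity and separation assumptions [10]. Path matrices, however, may be reducible, and the general theory gives no rate in terms of the width.

Our main tool is a geometric estimate: every totally blocked pattern of width $m$ contracts length vectors of plane trees by the factor $1-1/(8m)$, even when its path matrix has zeros. This gives a sharp criterion for isotropy which needs neither randomness nor bounded widths (Theorem 1). We then treat all finite random systems (Theorems 2 and 3), decide when the mean matrix is exact (Theorem 4), and describe the possible effects of mixing (Theorems 5 and 6).

Section 2 fixes the notation and Section 3 contains the estimates for path matrices. The patterns used as examples are presented in Section 4. Isotropy is treated in Section 5 and dimensions in Section 6. Section 7 summarises the results.

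## 2 Concepts and notation

### 2.1 Mixed labyrinth fractals

A pattern of width $m\ge3$ is a set of white squares in the $m\times m$ subdivision of the unit square. It is a *labyrinth pattern* if it has three properties:

- The white squares, joined when they share a side, form a tree.
- Exactly one column and exactly one row are white at both ends. These end squares are the *exits*.
- No two diagonally opposite corners are both white.

By the last property, the four exits are distinct. A pattern is *vertically (horizontally) blocked* if its exit column (row) contains a black square. It is *totally blocked*, *half-blocked* or *non-blocked* if both, one or neither of these conditions hold.

We name the sides of a square N, E, S, W and put $\mathcal P=\{\mathrm{NS,EW,NE,SE,SW,NW}\}$. The last four elements are the *corner types*. For $\gamma\in\mathcal P$, the $\gamma$-path joins the exits on the two sides in $\gamma$. The type of a square on this path is the pair of sides through which the path passes, the outer sides of the two exits included. The entry $M_{\gamma\pi}$ of the *path matrix* counts the squares of type $\pi$ on the $\gamma$-path.

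Let $\mathcal A_1,\mathcal A_2,\dots$ be labyrinth patterns with widths $m_k$ and path matrices $M_k$. Put $\mathcal W_1=\mathcal A_1$, and obtain $\mathcal W_n$ by replacing each white square of $\mathcal W_{n-1}$ with a copy of $\mathcal A_n$. The limit set is $L_\infty$. We use three known facts.

**(F1)** $\mathcal W_n$ is a labyrinth pattern of width $m(n)=m_1\cdots m_n$. Its paths arise by substitution, and its path matrix is $M_1\cdots M_n$ [3].

**(F2)** The path matrix of a totally blocked pattern is primitive [2].

**(F3)** $L_\infty$ is a dendrite. The arc between two of its points is the intersection of nested paths $P_n$ in $\mathcal W_n$, whose end squares shrink to these points [3, Theorem 1 and Lemma 4].

By (F1), a *group* of consecutive patterns can be regarded as one pattern. It is totally blocked if it has a vertically and a horizontally blocked member.

The path lengths are $\ell_n=M_1\cdots M_n\mathbf 1$, and the *path scaling factors* are $\lambda_n(\gamma)=\ell_n(\gamma)/\ell_{n-1}(\gamma)$. For positive vectors put
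$$D(y,x)=\frac{\max_i y_i/x_i}{\min_i y_i/x_i}.$$
We say that *isotropy is restored* if $D(\ell_n,\ell_{n-1})\to1$. The quantity $D(\ell_n,\ell_{n-1})-1$ is the relative deviation measured in [6]. Inequalities between vectors are entrywise, and $\|\cdot\|$ is the maximum row sum norm.

### 2.2 Randomised mixed labyrinth fractals

A *system* consists of finitely many labyrinth patterns $\mathcal A^{(i)}$, of widths $m^{(i)}\le m_*$, with probabilities $p_i>0$. The $\mathcal A_k$ are drawn from it independently. The system is *blocked* if it contains a vertically and a horizontally blocked pattern, possibly the same one. Otherwise we may assume, after a quarter turn, that none of its patterns is vertically blocked.

By the theorem of Furstenberg and Kesten [11], almost surely
$$\frac1n\log\|M_1\cdots M_n\|\to\chi:=\inf_n\frac1n\,\mathbb E\log\|M_1\cdots M_n\|.$$
We put
$$d=\frac{\chi}{\sum_ip_i\log m^{(i)}}.$$
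The *combined path matrix* of [6] is $\widetilde M=\sum_ip_iM^{(i)}$, with spectral radius $\tilde r$.

A *pair* consists of two patterns $\mathcal A,\mathcal A'$ of the same width $m$, chosen with probabilities $p\in[0,1]$ and $q=1-p$. Their path matrices are $M,M'$, with spectral radii $r,r'$. We write $d(p)$ for $d$, and $\tilde d(p)=\log\tilde r/\log m$. Thus $d(1)=\log r/\log m$ and $d(0)=\log r'/\log m$.

## 3 Analysis of the path matrices

**Lemma 1.** *If $\gamma$ is a corner type, omit one square of type $\gamma$ from the $\gamma$-path; otherwise omit nothing. What remains has equally many NE- and SW-squares, and equally many SE- and NW-squares.*

*Proof.* A step between two squares uses one side N and one side S, or one side E and one side W. Hence $M$ fixes the vectors with entries $1_{\mathrm N\in\pi}-1_{\mathrm S\in\pi}$ and $1_{\mathrm E\in\pi}-1_{\mathrm W\in\pi}$. Taking their sum and difference shows that $M$ fixes $e_{\rm NE}-e_{\rm SW}$ and $e_{\rm SE}-e_{\rm NW}$, which is the claim. ∎

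We sort the types into the classes $V=\{\mathrm{NS}\}$, $H=\{\mathrm{EW}\}$, $+=\{\mathrm{NE,SW}\}$ and $-=\{\mathrm{SE,NW}\}$. For $X\in\mathbb R^6$, let $\bar X\in\mathbb R^4$ be the vector of its averages over the classes. By Lemma 1,
$$\overline{MX}=R\bar X,$$
where $R_{\nu\nu'}$ is the number of squares of class $\nu'$, averaged over the paths of class $\nu$. Up to normalisation, $R$ is the reduced path matrix of [2, 4].

Put
$$g_V=(1,0,\tfrac12,\tfrac12),\quad g_H=(0,1,\tfrac12,\tfrac12),\quad g_+=(1,1,1,0),\quad g_-=(1,1,0,1),$$
$$\mathcal T=\{ag_V+bg_H+tg:\ a,b,t\ge0,\ g\in\{g_+,g_-\}\}.$$
The closed set $\mathcal T$ contains $\mathbf 1=g_V+g_H$, and $\mathbf 1+\mathcal T\subset\mathcal T$. Every $x\in\mathcal T$ satisfies
$$\sigma(x):=\tfrac12(x_V+x_H)=\max(x_+,x_-),\qquad x\le2\sigma(x)\mathbf 1.\tag{1}$$
The identity in (1) is the classical four-point condition, specialised to plane trees.

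**Lemma 2.** *For every labyrinth pattern of width $m$ and every $x\in\mathcal T$, we have $Rx\in\mathcal T$ and $Rx\ge mx$.*

*Proof.* Consider a plane tree in a square, with nonnegative edge lengths and one terminal on each side. Let $X$ be the vector of distances between the terminals. The terminals span four legs and at most one inner edge. This edge cannot separate N, S from E, W, because the NS- and EW-paths meet. Per unit length, a leg contributes $g_V$ or $g_H$ to $\bar X$, and the inner edge contributes $g_+$ or $g_-$. So $\mathcal T$ is exactly the set of these vectors $\bar X$.

Put a copy of such a tree, with terminals at the midpoints of the sides, into each white square. The union is again a plane tree, and its terminal distances are $MX$. Hence $Rx\in\mathcal T$.

It suffices to prove $Rx\ge mx$ for the four generators. Give the small squares side length 1. The generators arise by assigning to each type the value $|\varphi(z-z')|$, where $z,z'$ are the midpoints of its two sides and $\varphi(\xi,\eta)$ is $\eta$, $\xi$, $\xi-\eta$ or $\xi+\eta$, respectively. The NS- and EW-paths have displacements $(0,m)$ and $(m,0)$. Since opposite exits are aligned, the displacements from N to E and from W to S add up to $(m,-m)$. Those from S to E and from W to N add up to $(m,m)$. The triangle inequality now gives the claim. ∎

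Put $\theta=1/(8m)$ for a totally blocked pattern, and $\theta=0$ for any other pattern. The next lemma is a minorisation argument of Doeblin type (see [12]). The part common to all rows is $\sigma(x)$, used in either of its two forms in (1).

**Lemma 3.** *Let $x,y\in\mathcal T$, $x\ne0$, and $ax\le y\le bx$ with $a\ge0$. Then $a'Rx\le Ry\le b'Rx$ for an interval $[a',b']\subset[a,b]$ of length $(1-\theta)(b-a)$. If the pattern is totally blocked, then also $Rx\ge\sigma(x)\mathbf 1$.*

*Proof.* We may assume that the pattern is totally blocked. Let $L_\nu$ be the sum of row $\nu$ of $R$. We claim that, on $\mathcal T$,
$$(Rx)_\nu=\kappa_\nu\sigma(x)+f_\nu(x),\qquad \kappa_\nu\ge1,\qquad L_\nu\le4m\kappa_\nu,\tag{2}$$
where $f_\nu$ is nonnegative, monotone and positively homogeneous.

A stretch of a path without squares of class $-$ runs only down and right, or only up and left. It therefore has at most $2m-1$ squares. The mirror statement holds for class $+$. Consequently
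$$L_\nu\le2m\,\bigl(1+\min(R_{\nu+},R_{\nu-})\bigr).$$
By Lemma 1, the entries $R_{\nu\pm}$ are integers and $R_{++},R_{--}\ge1$. The NS- and EW-paths contain both classes, because a monotone path between aligned exits is straight.

If $R_{\nu+}$ and $R_{\nu-}$ are both positive, let $\kappa_\nu$ be their minimum. Then (2) follows from $x_++x_-=\sigma(x)+\min(x_+,x_-)$.

Up to reflection, the only remaining case is $\nu=+$ with $R_{+-}=0$. Then the NE- and SW-paths are monotone, with total displacement $(m,-m)$. Together they have $2m$ squares, and the same number $j$ of NS- and of EW-squares. If $j=0$, the rows NE and SW of $M$ would be supported on the columns NE and SW, contrary to (F2). So $j\ge1$, $L_+=m$ and $(Rx)_+=j\sigma(x)+(m-j)x_+$. This proves (2).

From (1) and (2) we get $Rx\ge\sigma(x)\mathbf 1$ and $\kappa_\nu\sigma(x)\ge\theta(Rx)_\nu$. Let $c=\sigma(y)/\sigma(x)\in[a,b]$. Then
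$$(Ry)_\nu\ge c\,\kappa_\nu\sigma(x)+af_\nu(x)\ge\bigl(a+\theta(c-a)\bigr)(Rx)_\nu.$$
In the same way, $(Ry)_\nu\le(b-\theta(b-c))(Rx)_\nu$. ∎

For a sequence of patterns we write
$$x^{k,n}=R_{k+1}\cdots R_n\mathbf 1\in\mathcal T,\qquad\sigma_{k,n}=\sigma(x^{k,n}),\qquad\sigma_n=\sigma_{0,n}.$$
By (1) and Lemma 2,
$$\sigma_{k,n}\le\|M_{k+1}\cdots M_n\|\le2\sigma_{k,n},\qquad\sigma_{k-1,n}\ge3\sigma_{k,n}.\tag{3}$$
In particular, for a system, $\chi=\lim\frac1n\log\sigma_n$ almost surely and in mean, and $\tilde r=\lim(\mathbb E\sigma_n)^{1/n}$.

Lemma 1, applied to $\mathcal W_k$, gives for $1\le k\le n$
$$\ell_n(\gamma)=w_{k,\gamma}\cdot x^{k,n}+e_{k,n}(\gamma).\tag{4}$$
Here the nonzero integer vector $w_{k,\gamma}$ counts the remaining squares by class. The term $e_{k,n}(\gamma)$ comes from the omitted square. It lies in $[1,2\sigma_{k,n}]$ for corner types and is zero otherwise. Taking $k=n-1$ and using $R_n\mathbf 1\ge m_n\mathbf 1$, we see that
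$$(\ell_n(\gamma)-1)/m(n)\ \text{ is positive and nondecreasing for }n\ge1.\tag{5}$$

Finally, we treat patterns with a straight NS-path. Let $\tau=(Rg_H)_H$, which is one more than the number of horizontal steps of the EW-path. Thus $\tau\ge m$, with equality exactly when this path, traversed from the left, never steps to the left. Let $Y_\pi$ be half the number of the sides E, W in $\pi$, so that $\bar Y=g_H$.

**Lemma 4.** *Suppose that no $\mathcal A_k$ is vertically blocked. Then $R_kg_H=\tau_kg_H$, $\ell_n(\mathrm{NS})=m(n)$, and*
$$\tau_1\cdots\tau_n\le\ell_n(\mathrm{EW})\le(1+m_1+\dots+m_n)\,\tau_1\cdots\tau_n.$$
*The largest entry of $M_{k+1}\cdots M_nY$ is its EW-entry $\tau_{k+1}\cdots\tau_n$.*

*Proof.* The NS-path is straight. Hence $x^{k,n}_V=m_{k+1}\cdots m_n$, and $R_kg_H\in\mathcal T$ has $V$-entry zero, so it is a multiple of $g_H$. This gives the last claim and, since $\mathbf 1\ge g_H$, the lower bound.

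On $\mathcal T$ we have $x\le x_Hg_H+x_V\mathbf 1$. Therefore $x_H^{k-1,n}\le\tau_kx_H^{k,n}+m_k^2\,m_{k+1}\cdots m_n$. Iterating this, with $m_j\le\tau_j$, gives the upper bound. ∎

## 4 Analysed labyrinth patterns

**A family of crosses.** These patterns are asymmetric relatives of the snake crosses of [5]. Let $m\ge20$, $h=\lfloor m/5\rfloor$, $0\le i\le h$ and $1\le j\le h$. Squares are labelled (column, row), starting at the lower left. The pattern $\mathcal S(m;i,j)$ consists of the squares visited by two walks:
$$\text{from }(2,1):\quad\uparrow^3(\rightarrow^i\,\uparrow^2\,\leftarrow^i\,\uparrow^2)^i\uparrow^{m-4-4i},$$
$$\text{from }(1,2):\quad\rightarrow^{m-4}(\uparrow^2\,\leftarrow^h\,\uparrow^2\,\rightarrow^h)^j\rightarrow^2\,\downarrow^{4j}\,\rightarrow.$$
Each walk is an induced path, and they cross at $(2,2)$. Above row 2, the first stays in the columns up to $h+2$, and the second in the columns from $m-3-h\ge h+4$ on. The only white boundary squares are the four end squares. So this is a labyrinth pattern. It is horizontally blocked, and it is vertically blocked exactly when $i\ge1$.

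Whenever the NS- and EW-paths share just one square, gluing crosses as in Lemma 2 produces no inner edge. Then $R$ acts on the coefficients $(a,b)$ of $ag_V+bg_H$ by a $2\times2$ matrix $Q$. Its rows give the vertical and horizontal distances travelled by the two paths. For $\mathcal S(m;i,j)$ and its quarter turn $\mathcal S^*(m;i,j)$ we obtain
$$Q=\begin{pmatrix}m&2i^2\\8j&m+2hj\end{pmatrix},\qquad Q^*=\begin{pmatrix}m+2hj&8j\\2i^2&m\end{pmatrix}.\tag{6}$$
For sequences of such patterns, $(\ell_n(\mathrm{NS}),\ell_n(\mathrm{EW}))^T=Q_1\cdots Q_n\mathbf 1$. By (3), the numbers $\chi$, $r$ and $\tilde r$ can be computed from these matrices.

**Non-blocked patterns.** Here the two paths form a straight cross, so $Q=mI$ and $R$ depends only on $m$. Moreover, a half turn leaves $R$ unchanged for every pattern. Hence $d(p)$ depends on the relative rotation of a pair only modulo $180^\circ$, and not at all if one pattern is non-blocked. Both effects were observed in [6].

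**A pair of width 5.** The second pattern in [6, Fig. 1] has its white squares, from the bottom row upwards, in the columns $\{1,3\}$, $\{1,2,3,4\}$, $\{2,4,5\}$, $\{1,2,5\}$, $\{2,3\}$. We call it $\mathcal B$. After a quarter turn it has the path lengths listed in [6] for the pattern g5a. Counting squares gives, for $\mathcal B$ and for any non-blocked 5-pattern respectively,
$$R=\begin{pmatrix}3&0&2&2\\1&2&2&4\\2&1&2&3\\ \frac12&\frac12&0&4\end{pmatrix},\qquad R'=\begin{pmatrix}5&0&0&0\\0&5&0&0\\2&2&1&0\\2&2&0&1\end{pmatrix}.\tag{7}$$

## 5 Restoration of isotropy

We begin with an estimate for arbitrary sequences of patterns.

**Proposition 1.** *Suppose that $\mathcal A_{j+1},\dots,\mathcal A_{k_0}$ is a totally blocked group, where $j\ge1$, and let $k_0<k<n<n'$. Choose one or more disjoint totally blocked groups among $\mathcal A_{k+1},\dots,\mathcal A_n$. Let $\varepsilon$ be the product of their factors $1-\theta$. Then*
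$$D(\ell_{n'},\ell_n)\le\bigl(1-2\cdot3^{k_0-k}\bigr)^{-2}\Bigl(\frac{1+\varepsilon}{1-\varepsilon}\Bigr)^2.$$

*Proof.* Let $\rho_\nu=x^{k,n'}_\nu/x^{k,n}_\nu$ and $t=(\rho_{\max}\rho_{\min})^{-1/2}$. The vectors $y=tx^{n,n'}$ and $z=\mathbf 1+y$ lie in $\mathcal T$, and $0\le y\le z$. Apply $R_{k+1}\cdots R_n$ to both. By Lemma 3, the four numbers $t\rho_\nu/(1+t\rho_\nu)$ lie in an interval of length $\varepsilon$. With $s^2=\rho_{\max}/\rho_{\min}$, this says $(s-1)/(s+1)\le\varepsilon$, that is, $s\le(1+\varepsilon)/(1-\varepsilon)$.

It remains to control the omitted square. By (4) at level $j$ and the last claim of Lemma 3,
$$\ell_n(\gamma)\ge\sigma_{k_0,n}\qquad(n\ge k_0,\ \gamma\in\mathcal P).\tag{8}$$
By (3), this gives $e_{k,n}(\gamma)\le\eta\,\ell_n(\gamma)$ with $\eta=2\cdot3^{k_0-k}$, and the same holds for $n'$. By (4), every ratio $\ell_{n'}(\gamma)/\ell_n(\gamma)$ lies between $(1-\eta)\rho_{\min}$ and $\rho_{\max}/(1-\eta)$. ∎

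The bound does not involve the widths after level $n$, which may therefore be arbitrarily large. As a result, the series that appears in [4] for infinite arc length is the exact threshold for isotropy.

**Theorem 1.**

(a) *Let $(\mathcal A_k)$ be any sequence of labyrinth patterns for which the sum of $1/m_k$ over the totally blocked $\mathcal A_k$ diverges. Then isotropy is restored. Moreover, all ratios $\ell_n(\gamma)/\ell_n(\gamma')$ have positive finite limits.*

(b) *If $m_k\ge20$ and $\sum1/m_k<\infty$, there are totally blocked patterns of widths $m_k$ for which isotropy is not restored.*

*Proof.* (a) Choose $k_0\ge2$ with $\mathcal A_{k_0}$ totally blocked, and use single patterns as groups. For fixed $k$, we have $\varepsilon\to0$ as $n\to\infty$. Letting $k\to\infty$ afterwards gives $\sup_{n'>n}D(\ell_{n'},\ell_n)\to1$. This proves isotropy and shows that $\log(\ell_n(\gamma)/\ell_n(\gamma'))$ is a Cauchy sequence.

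(b) Take $\mathcal S(m_k;1,1)$ for odd $k$ and $\mathcal S^*(m_k;1,1)$ for even $k$. By (6), up to an error $O(1/m_k)$, the matrix $Q_k/m_k$ equals $\Delta=\operatorname{diag}(1,\frac75)$ for odd $k$ and $\operatorname{diag}(\frac75,1)$ for even $k$. Thus the matrices
$$\frac{5\,Q_{2k-1}Q_{2k}}{7\,m_{2k-1}m_{2k}}$$
differ from $I$ by summable amounts. Each is invertible, so their product converges to an invertible nonnegative matrix $T$.

The numbers $\lambda_{2n+1}(\mathrm{NS})/m_{2n+1}$ and $\lambda_{2n+1}(\mathrm{EW})/m_{2n+1}$ converge to the two entrywise quotients of $T\Delta\mathbf 1$ by $T\mathbf 1$. These differ, because $\Delta\mathbf 1$ is not a multiple of $\mathbf 1$. ∎

For randomised fractals we obtain a complete classification.

**Theorem 2.**

(a) *For a blocked system, $D(\ell_n,\ell_{n-1})-1$ almost surely tends to zero exponentially fast.*

(b) *Suppose that no pattern of the system is vertically blocked. If $\tau^{(i)}=m^{(i)}$ for all $i$, isotropy is restored in every realisation. Otherwise it fails almost surely.*

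*Proof.* (a) The groups $(\mathcal A_{2i-1},\mathcal A_{2i})$ are independent, have width at most $m_*^2$, and are totally blocked with positive probability. Apply Proposition 1 with $k=\lfloor n/2\rfloor$, together with the strong law of large numbers.

(b) By Lemma 4, almost surely
$$\frac1n\log\frac{\ell_n(\mathrm{EW})}{\ell_n(\mathrm{NS})}\to\sum_ip_i\log\frac{\tau^{(i)}}{m^{(i)}}.$$
Isotropy would force this limit to be zero. So isotropy fails if some $\tau^{(i)}>m^{(i)}$.

Now let $\tau^{(i)}=m^{(i)}$ for all $i$. The vector $M_{n+1}\mathbf 1-m_{n+1}\mathbf 1$ has NS-entry zero, so it is at most $2m_*^2Y$. Lemma 4 then gives $\ell_{n+1}-m_{n+1}\ell_n\le2m_*^2\,m(n)\mathbf 1$. Hence the nondecreasing sequence (5) has bounded increments. Whether it converges or diverges, the quotient of consecutive terms tends to 1. Thus $\lambda_n(\gamma)/m_n\to1$ for every $\gamma$. ∎

The exceptional case does occur, for instance for the half-blocked patterns $\mathcal S(m;0,j)$.

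## 6 Shortest path dimension

### 6.1 The dimension of arcs

The shortest path dimension is $d_{\min}=\lim\log\min_\gamma\ell_n(\gamma)/\log m(n)$.

**Theorem 3.** *The following statements hold almost surely.*

(a) *For a blocked system, $d_{\min}=d$, and every arc in $L_\infty$ has Hausdorff and box counting dimension $d$.*

(b) *If no pattern is vertically blocked, then $d_{\min}=1$ and*
$$d=\frac{\sum_ip_i\log\tau^{(i)}}{\sum_ip_i\log m^{(i)}}.$$
*Every arc that is not a vertical segment has Hausdorff and box counting dimension $d$.*

*Proof.* The values of $d_{\min}$ and $d$ follow from (3) and (8) in case (a), and from (5) and Lemma 4 in case (b).

Fix a realisation for which $\frac1n\log\sigma_n$ and $\frac1n\log m(n)$ have their almost sure limits. In case (a), let $i(j)$ be the largest $i\le j-2$ for which the group $(\mathcal A_{i+1},\mathcal A_{i+2})$ is totally blocked. By the strong law, we may also assume $i(j)/j\to1$. Consider any arc, with paths $P_n$ as in (F3).

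*Upper bound.* Interior squares of $P_k$ are refined by substitution. The two end squares produce at most $2m_*^2$ squares at the next level. By (3), $P_n$ has at most $\sum_{k=1}^n4m_*^2\sigma_{k,n}\le4m_*^2n\sigma_n$ squares. Since the widths are bounded, the upper box counting dimension is at most $d$.

*Lower bound.* In case (a), fix an interior square of some $P_k$ and put $Z=\mathbf 1$. In case (b), fix two horizontally adjacent interior squares of some $P_k$ and put $Z=Y$. Such squares exist unless the arc is a vertical segment. Place the weight $Z_\pi$ at the centre of each $\pi$-square of $P_n$ inside the fixed squares. Normalise to obtain a probability measure $\mu_n$.

In case (a), the total weight is at least $c\sigma_n$ for some $c>0$, by (3) and by (8) applied to the sequence starting at $\mathcal A_{k+1}$. A square of level $j\ge k$ carries weight at most $2\sigma_{j,n}$. Lemma 3 gives $x^{i(j),n}\ge\sigma_{j,n}\mathbf 1$, and so $\sigma_n\ge\sigma_{i(j)}\sigma_{j,n}$. The mass of the square is therefore at most $2/(c\sigma_{i(j)})$.

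In case (b), $M_{k+1}\cdots M_nY$ is a vector of tree distances in which N and S have distance zero. The type of one fixed square contains E, and the type of the other contains W. By the triangle inequality, the total weight is at least $\tau_{k+1}\cdots\tau_n$. By Lemma 4, a square of level $j$ has mass at most $1/(\tau_{k+1}\cdots\tau_j)$.

In both cases the mass of a square of level $j$ is at most $e^{-\chi j+o(j)}$, uniformly in $n\ge j$. A weak limit point of $(\mu_n)$ is carried by the arc. An open disc of radius $1/m(j)$ meets at most nine squares of level $j$. The mass distribution principle [13] shows that the Hausdorff dimension is at least $d$. ∎

The exponent $\chi$ can be enclosed by finite sums, without sampling. Let $\Lambda_n^-$ and $\Lambda_n^+$ be the smallest and largest of the four ratios $x_\nu^{0,n}/x_\nu^{0,n-1}$, and put $\bar\theta=\sum_ip_i\theta^{(i)}$. The passage from contraction to analyticity below follows the method of Peres [14].

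**Proposition 2.** *For every system and every $n\ge1$,*
$$\mathbb E\log\Lambda_n^-\le\chi\le\mathbb E\log\Lambda_n^+,$$
*and the two bounds differ by at most $m_*(1-\bar\theta)^{n-1}$. For a pair with $\mathcal A$ totally blocked, $d(p)$ is analytic on $(0,1]$.*

*Proof.* For $k\ge n$, the quotient $\sigma_k/\sigma_{k-1}$ lies between the extreme ratios $x_\nu^{k-n,k}/x_\nu^{k-n,k-1}$. These are distributed as $\Lambda_n^\pm$. Taking expected logarithms and averaging over $k$ gives the enclosure.

Starting from $m_n\mathbf 1\le R_n\mathbf 1\le m_n^2\mathbf 1$, Lemma 3 gives $\Lambda_n^-\ge m_n$ and
$$\log\Lambda_n^+-\log\Lambda_n^-\le\frac{\Lambda_n^+-\Lambda_n^-}{m_n}\le m_*\prod_{k<n}(1-\theta_k).\tag{9}$$
Its expectation is the stated error bound.

For a pair, $G_n=\mathbb E\log(\sigma_n/\sigma_{n-1})$ is a polynomial in $p$. Putting one more pattern in front of a sequence of length $n$ changes the logarithm of its last quotient by at most the right side of (9). Summing over all sequences, we obtain for complex $p$ and $q=1-p$
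$$|G_{n+1}-G_n|\le m\,(|p|+|q|)^2\Bigl(|p|\bigl(1-\tfrac1{8m}\bigr)+|q|\Bigr)^{n-1}.$$
Hence $G_n$ converges locally uniformly in a complex neighbourhood of $(0,1]$. On this interval its limit is $\chi$, because $G_1+\dots+G_n=\mathbb E\log\sigma_n$. ∎

### 6.2 The combined path matrix

We say that a system has *constant spectral radius* if there is a $\rho$ such that, for all $n$, every product of $n$ of its path matrices has spectral radius $\rho^n$. Semigroups with this property were studied by Protasov and Voynov [15]. Related rigidity statements for Lyapunov exponents are proved in [16].

**Theorem 4.** *Every system satisfies $\chi\le\log\tilde r$. Equality holds if and only if the system has constant spectral radius, and then $\chi=\log\rho$ for all probabilities. In particular, for any pair for which $d$ is not constant,*
$$d(p)<\tilde d(p)\qquad\text{for all }0<p<1.$$

*Proof.* The inequality follows from (3) and Jensen's inequality.

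Suppose that no pattern is vertically blocked. Lemma 4 gives $\chi=\sum p_i\log\tau^{(i)}$ and $\tilde r=\sum p_i\tau^{(i)}$. It also shows that $M_1\cdots M_n$ has spectral radius $\tau_1\cdots\tau_n$. Both conditions then say that all $\tau^{(i)}$ are equal.

Now let the system be blocked. By (F2), some product $B$ of its path matrices is positive. Write $r(\cdot)$ for the spectral radius. Every product $C$ satisfies
$$r(C)\le\|C\|\le c\operatorname{tr}(BC)\le6c\,r(BC),$$
where $c$ depends only on $B$. If the spectral radius is constant, all products of length $n$ thus have norm comparable to $\rho^n$. Hence $\chi=\log\rho=\log\tilde r$.

Otherwise some product $C$, of length $l$, has $r(C)\ne\tilde r^{\,l}$. The matrix $\widetilde M$ is primitive. Let $v>0$ be its Perron vector, so that
$$Z_n=\tilde r^{-n}\,\mathbf 1^TM_1\cdots M_nv$$
is a positive martingale. Since $B>0$, the quotient $yBC^kv/(yv)$ is comparable to $\|C^k\|$, uniformly in $k$ and in all nonzero row vectors $y\ge0$. Let $J$ be the length of $BC^k$. For a large fixed $k$, this quotient divided by $\tilde r^J$ lies outside $(\frac12,2)$ for every such $y$.

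Each variable $U=Z_{(j+1)J}/Z_{jJ}$ therefore has mean 1 and lies outside $(\frac12,2)$ with probability at least some $\delta>0$ independent of $j$. It follows that
$$\mathbb E\log U=-\mathbb E(U-1-\log U)\le-\delta\,(\log2-\tfrac12).$$
Summing over $j$ gives $\chi<\log\tilde r$. ∎

### 6.3 Dependence on the selection probability

Although $\tilde d$ is in general too large, it detected the maxima in the simulations of [6]. The next result gives a reason: at a totally blocked endpoint, the slopes of $d$ and $\tilde d$ have the same sign.

**Theorem 5.** *Consider a pair with $\mathcal A$ totally blocked. Let $u,v$ be left and right Perron vectors of $M$, and put $K=u^TM'v/u^Tv$. Then*
$$d'(1)=-\frac{\log(K/r)}{\log m},\qquad\tilde d'(1)=-\frac{K/r-1}{\log m}.$$
*If $K>r\ge r'$, then $d$ attains its maximum in $(0,1)$, and this maximum exceeds both $d(0)$ and $d(1)$.*

*Proof.* The derivative of $\mathbb E\log\sigma_n=G_1+\dots+G_n$ with respect to $q$, at $q=0$, is
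$$\sum_{j=0}^{n-1}\log\frac{\sigma\bigl(\overline{M^jM'M^{n-1-j}\mathbf 1}\bigr)}{\sigma\bigl(\overline{M^n\mathbf 1}\bigr)}.$$
Since $M^j/r^j\to vu^T/u^Tv>0$, the terms are bounded. They tend to $\log(K/r)$ when both $j$ and $n-j$ grow. By the proof of Proposition 2, the derivatives of $G_n$ converge to that of $\chi$. Dividing by $n$ gives the first formula. The second is the usual derivative of a simple eigenvalue.

If $K>r\ge r'$, then $d(p)>d(1)\ge d(0)$ for $p$ slightly below 1. As an infimum of polynomials, $d$ is upper semicontinuous on $[0,1]$, so it attains its maximum. ∎

**Example.** Mix $\mathcal B$ with any non-blocked 5-pattern. The number $K$ is the limit of $\sigma(R^jR'R^j\mathbf 1)/\sigma(R^{2j}\mathbf 1)$. It can therefore be computed in the subspace $2x_+=x_V+x_H$, which contains $\mathbf 1$ and is invariant under both matrices (7). In the coordinates $(x_V,x_H,x_-)$ these matrices become
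$$\begin{pmatrix}4&1&2\\2&3&4\\ \frac12&\frac12&4\end{pmatrix},\qquad\begin{pmatrix}5&0&0\\0&5&0\\2&2&1\end{pmatrix}.$$
With $\phi=(1+\sqrt5)/2$, the first has Perron vectors $u=(\phi,1,2\phi)$ and $v=(2\phi,4,\phi)$, and $r=4+\sqrt5$. Hence
$$K=\frac{36\phi+40}{4\phi+8}=5+\frac4{\sqrt5}>4+\sqrt5>5=r'.$$
This proves that the mixture has an interior maximum, as reported in [6] for g5a with non-blocked patterns. It also shows that $\chi$ can exceed $p\log r+q\log r'$. So the Gelfand-type bound by the expected logarithm of the spectral radius, quoted in [6], does not hold for path matrices.

We finally determine how far mixing can move the dimension.

**Theorem 6.**

(a) *For every pair of width $m$, with $d_0=d(0)$ and $d_1=d(1)$,*
$$1+\max\{p(d_1-1),\,q(d_0-1)\}\le d(p)\le p^2d_1+q^2d_0+4pq+\frac{\log9}{\log m}.$$
*The lower bound is attained for all $p$ when $\mathcal S(m;i,j)$ is mixed with a non-blocked pattern.*

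(b) *For all $\delta_0,\delta_1\in[1,2]$ there are totally blocked pairs, one for each $m\ge20$, such that as $m\to\infty$*
$$d(p)\to p^2\delta_1+q^2\delta_0+4pq\qquad\text{for all }p\in[0,1].$$

(c) *For $\mathcal S(m;h,1)$ and its quarter turn, $d(p)\to1+2pq$ and $\tilde d(p)\to2$ as $m\to\infty$, for every $0<p<1$.*

(d) *For $\mathcal S(m;1,1)$ and its quarter turn, $d(\frac12)<d(0)=d(1)$ for every $m\ge20$. Thus $d$ has an interior minimum.*

*Proof.* (a) Suppose that $\mathcal A$ occurs $k$ times among the first $n$ patterns. Using $R'x\ge mx$ at each other level gives $x^{0,n}\ge m^{n-k}R^k\mathbf 1$. Hence $\chi\ge p\log r+q\log m$. The other lower bound is symmetric. The equality case follows from $Q'=mI$.

For the upper bound, choose $v\in\mathcal T$ with $\sigma(v)=1$ and $Rv=rv$. If $\mathcal A$ is totally blocked, take the limit of the normalised vectors $R^n\mathbf 1$. Otherwise take $2g_H$ or $2g_V$, by Lemma 4. We have
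$$v_V+v_H=2,\qquad\max(v_+,v_-)=1,\qquad\min(v_+,v_-)\ge\tfrac12|v_V-v_H|.$$
So at most one entry of $v$ is below $\frac12$. Let $e$ be the unit vector at a smallest entry.

All entries of $R$ are at most $m^2$, and its diagonal entries are at most $r\le m^2$. Therefore $\mathbf 1\le2v+e$ and $Re\le2m^2v+re$. By induction,
$$R^k\mathbf 1\le(2r^k+2km^2r^{k-1})\,v+r^ke.$$
Since $v\le2\cdot\mathbf 1$, this gives $\|R^k\|\le9^km^2r^{k-1}$. The same holds for $R'$ and $r'$.

Split the first $n$ patterns into maximal runs of equal choices. Almost surely there are $(2pq+o(1))n$ runs. There are also $(p^2+o(1))n$ adjacent occurrences $\mathcal{AA}$ and $(q^2+o(1))n$ adjacent occurrences $\mathcal A'\mathcal A'$. Multiplying the bounds for the runs yields
$$\chi\le\log9+4pq\log m+p^2\log r+q^2\log r'.$$

(b) Take $\mathcal S(m;h,j)$ and $\mathcal S^*(m;h,j')$, with $j=\lceil h^{\delta_1-1}\rceil$ and $j'=\lceil h^{\delta_0-1}\rceil$. By (6),
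$$m+2hj\le r\le m+2hj+4h\sqrt j.$$
So $d(1)\to\delta_1$, and likewise $d(0)\to\delta_0$. The matrices $Q,Q'$ of the two patterns satisfy
$$(Q^k)_{12}\ge2h^2(m+2hj)^{k-1},\qquad(Q'^{\,k})_{21}\ge2h^2(m+2hj')^{k-1}.$$
Multiplying these entries over alternating runs gives
$$\chi\ge2pq\log(2h^2)+p^2\log(m+2hj)+q^2\log(m+2hj').$$
After division by $\log m$, this matches the upper bound of (a) in the limit.

(c) This is the pair of (b) with $\delta_0=\delta_1=1$. The off-diagonal entries of $pQ+qQ'$ are at least $2ph^2$ and $2qh^2$. Hence $2h^2\sqrt{pq}\le\tilde r\le m^2$.

(d) By (6), $r=r'=m+h+\sqrt{h^2+16}$. At $p=\frac12$ we have $\tilde r=m+h+5$, which is smaller because $h\ge4$. Theorem 4 gives $d(\frac12)<d(1)$. The minimum exists because $d$ is continuous on $[0,1]$, by Proposition 2. ∎

By (c), a pattern whose arcs have dimension close to 1 can be mixed with its own quarter turn to give dimension close to $3/2$. Taking $p$ small in (c) shows that the supremum of $\tilde d-d$ is 1, even among patterns of equal width and equal number of white squares. No larger error is possible, since both numbers lie in $[1,2]$.

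## 7 Summary

The tree structure of a totally blocked pattern forces a contraction of order $1/m$ on the ratios of path lengths. Isotropy is therefore restored for every sequence of such patterns with $\sum1/m_k=\infty$, and this condition is sharp. In a random system, isotropy fails exactly when all patterns are straight in one direction and some transverse path steps backwards.

For arbitrary widths and blocking types, the arcs have dimension $d$, apart from straight segments in an unblocked direction. The combined path matrix gives an upper bound, which is exact only for constant spectral radius. It has the correct sign of the slope at a totally blocked endpoint, but its value can be wrong by almost 1. Proposition 2 provides bounds with an explicit error instead.

Mixing can produce a minimum as well as a maximum. The largest possible dimension is $p^2d_1+q^2d_0+4pq$ in the limit of large width. The optimal lower bound for prescribed $d_0,d_1>1$ remains open.
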